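\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb,times,hyperref}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\rk{{\rm rk}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\baselineskip=16pt

\title[Reduction numbers and Rossi's Conjecture]
{\Large\bf Reduction numbers and Rossi's Conjecture\\ in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13D40, 13H10, 13H15.}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a $d$-dimensional equicharacteristic Cohen-Macaulay local ring $(R,\m)$ with
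infinite residue field, and let $\rho=e_1(I)-e_0(I)+\lambda(R/I)$. Rossi's conjecture predicts that the reduction
number $r(I)$ is at most $\rho+1$. Kumashiro proved this when the characteristic is zero or larger than $\rho$.
We remove the restriction on the characteristic at the cost of an explicit factor. Our first theorem states that
$r(I)\leq(\rho+1)(1+\sqrt{2\rho}\,)$, whatever the dimension, the multiplicity and the number of generators of $I$.
Our second theorem gives a bound of order $(\rho+d)\log\rho$, which we improve to a bound linear in $\rho$ when
$d\leq\rho^{1-\varepsilon}$. The sharp inequality is not proved here and remains open in small characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Given an $\m$-primary ideal $I$ of a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$ with infinite residue field,
the reduction number $r(I)$ tells from which power on $I$ behaves like a parameter ideal. It is the top degree of a
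minimal generator of the Rees algebra of $I$ over the Rees algebra of a general minimal reduction, and it enters most
criteria for the blow-up algebras of $I$ to have high depth. For this reason much work has been devoted to bounding
$r(I)$ by numerical data that are easier to compute, above all by the Hilbert coefficients $e_i(I)$.

The oldest estimates involve the multiplicity and rely on the theorem of Eakin and Sathaye \cite{ES}. In 1976, Sally
showed that $r(\m)\leq d!\,e_0(\m)-1$ \cite{S}, and Vasconcelos later found, for all $\m$-primary ideals, a bound that is
linear in $d\,e_0(I)$ \cite[Theorem~2.45]{V3}. A much finer invariant is
$$
\rho=\rho(I)=e_1(I)-e_0(I)+\lambda(R/I),
$$
the multiplicity of the Sally module of $I$ \cite{V1}. Huneke \cite{H} and Ooishi \cite{O} proved that $\rho=0$ exactly
when $r(I)\leq 1$. In 2000, Rossi showed that if $d\leq 2$, then every minimal reduction $J$ of $I$ satisfies
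\begin{equation}\label{rossi}
r_J(I)\leq \rho+1
\end{equation}
\cite[Corollary~1.5]{R}. The assertion that (\ref{rossi}) holds in every dimension is known as {\it Rossi's conjecture}.
It was verified when ${\rm depth}\,{\rm gr}_I(R)\geq d-2$ \cite[Theorem~4.3]{RV} and when $\rho=1$ \cite{GNO}. In dimension
three, Mandal and Saloni \cite{MS} and Saloni and Yadav \cite{SY} obtained further cases, as well as bounds involving the
higher Hilbert coefficients.

Recently, Kumashiro \cite{K} proved the conjecture for rings containing a field of characteristic zero or of
characteristic $p>\rho$. He applies the Cayley-Hamilton theorem, a tool brought to this subject by Vasconcelos \cite{V2},
to obtain, in any characteristic, the inclusion
\begin{equation}\label{pure}
a^{\rho}I^2\subseteq JI^{\rho+1}\qquad\mbox{for every } a\in I.
\end{equation}
He then passes from powers to products by polarization, which requires a division by $\rho!$. When $0<p\leq\rho$, the
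pigeonhole principle applied to (\ref{pure}) only gives a bound of size $(\mu(I)-d)\rho$, where $\mu(I)$ is the minimal
number of generators of $I$. None of $\mu(I)$, $e_0(I)$ and $d$ is bounded in terms of $\rho$.

In this paper we deal with the remaining characteristics. Assume that $R$ contains a field. Our first main result,
Theorem \ref{main1}, is the inequality
$$
r(I)\leq(\rho+1)\bigl(1+\sqrt{2\rho}\,\bigr).
$$
Like Rossi's bound, it depends on $\rho$ alone, and it needs no assumption on the characteristic, on the depth of
${\rm gr}_I(R)$, or on the integral closure of $I$. The second main result, Theorem \ref{main2}, states that for
$\rho\geq1$ one has
$$
r(I)\leq\rho+1+2(\rho+d)\log_2(2\rho).
$$
Thus $r(I)$ obeys Rossi's bound up to a logarithmic factor as long as $d\leq\rho$. If $d\leq\rho^{1-\varepsilon}$ for a
fixed $\varepsilon>0$, it does so up to a constant factor (Corollary \ref{linear}). These results fall short of the
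conjecture in two respects: they do not reach $\rho+1$, and they concern $r(I)$, that is, general minimal reductions
rather than all of them.

Our substitute for polarization comes from the relations of the Sally module. Suppose that $J=(x_1,\ldots,x_d)$ is
general. By moving $J$ one sees that each single term of such a relation produces a relation modulo $J$, in which
$x_1,\ldots,x_d$ may be replaced by arbitrary elements of $I$ (Lemma \ref{subst}). In characteristic $p$ this is useful
only if some term has small exponents. The main new ingredient, Lemma \ref{balanced}, supplies such terms: a matrix of
linear forms with $\rho$ rows and more than $\rho^2/q$ linearly independent columns has a syzygy of degree at most $\rho$
involving a monomial whose exponents are all at most $q$. The number of variables plays no role in this statement, and
this is why the dimension is absent from the first bound.

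The paper is organized as follows. Section 2 fixes the notation and recalls two results of Kumashiro. Section 3 contains
the two lemmas just described. We prove the bound that is independent of the dimension in Section 4, and the
logarithmic and linear bounds in Section 5.

\section{The Basic Definitions}

In this section we set up the notation and collect what we need about general reductions and Sally modules.

Everywhere in the paper, $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d\geq1$ which contains a field and has
infinite residue field $k$, and $I$ is an $\m$-primary ideal. Length is denoted by $\lambda$.
\begin{itemize}
\item The {\em Hilbert coefficients} of $I$ are defined by
$\lambda(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i}$ for $n\gg0$. We set $\rho=e_1(I)-e_0(I)+\lambda(R/I)$.
\item The {\em minimal reductions} of $I$ are the ideals $J\subseteq I$ generated by $d$ elements such that
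$I^{n+1}=JI^n$ for some $n\geq0$. The least such $n$ is $r_J(I)$, and the {\em reduction number} $r(I)$ is the least
value of $r_J(I)$.
\item The {\em special fiber ring} of $I$ is $F=\oplus_{n\geq0}I^n/\m I^n$.
\item For $\gamma=(\gamma_1,\ldots,\gamma_s)\in\mathbb N^s$ we write $|\gamma|=\sum\gamma_i$ and
$z^{\gamma}=z_1^{\gamma_1}\cdots z_s^{\gamma_s}$. The inequality $\beta\leq\gamma$ is meant componentwise.
\end{itemize}

For $v=(v_1,\ldots,v_d)\in F_1^{\,d}$, let $h_n(v)$ be the dimension of the $k$-vector space
$v_1F_{n-1}+\cdots+v_dF_{n-1}$. We say that $v$ is {\em general} if, for every $n\geq 1$, the function $h_n$ attains its
maximum at $v$. Each $h_n$ is the rank of a matrix depending linearly on $v$, so it is maximal on a non-empty Zariski open
set. For $n>r(I)$ the maximum is $\dim_kF_n$, and if it is attained at $v$ for $n=r(I)+1$, then it is attained at $v$ for
all larger $n$. Hence the general sequences form a non-empty open subset of $F_1^{\,d}$. By Nakayama's Lemma, any lifting
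of a general sequence to $I$ generates a minimal reduction $J$ with $r_J(I)=r(I)$, which we call a {\em general minimal
reduction}. For the principle that general reductions minimize reduction numbers and lengths, see Trung \cite{T} and
Mantero and Xie \cite[Lemma~3.1]{MX}.

Completing $R$ changes neither $F$, nor $r(I)$, nor $\rho$. By Cohen's structure theorem we may therefore work in the
following situation.

\begin{Setting}\label{set}
The ring $R$ is complete with coefficient field $k$, and $J=(x_1,\ldots,x_d)$ is a general minimal reduction of $I$. We let
$A$ be the quotient of $F$ by the images of $x_1,\ldots,x_d$ in $F_1$, so that
$$
A_n=I^n/(JI^{n-1}+\m I^n)\ \mbox{ for } n\geq1,\qquad r(I)=\max\{n\,|\,A_n\neq0\}.
$$
We let $S=\oplus_{n\geq1}I^{n+1}/J^nI$ be the Sally module. It is a graded module over the polynomial ring
$P=k[X_1,\ldots,X_d]$, where $X_i$ acts as multiplication by $x_i$. For $j\geq2$, we denote by
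$\pi:S_{j-1}\rightarrow A_j$ the natural surjection.
\end{Setting}

A linear change of the variables of $P$ amounts to replacing $x_1,\ldots,x_d$ by $k$-linear combinations of them. This has
no effect on $J$, $A$, $S$ or the numbers $h_n$, so it preserves Setting \ref{set}.

The next result is due to Kumashiro and holds for every minimal reduction. We include a short proof along his lines.

\begin{Proposition}$($\cite[Propositions~2.8 and 3.2]{K}$)$\label{kum}
Adopt Setting \ref{set}. Then
\begin{itemize}
\item[(a)] $S$ is isomorphic to a graded submodule of $P^{\rho}$.
\item[(b)] $a^{\rho}I^2\subseteq JI^{\rho+1}$ for every $a\in I$.
\end{itemize}
\end{Proposition}

\demo
(a) The ring $R$ is free of rank $e=e_0(I)$ over $k[[x_1,\ldots,x_d]]$. Let $\n$ be the maximal ideal of the latter ring.
By lifting a $k$-basis of $R/J$ which contains a basis of $I/J$, we find a basis $b_1,\ldots,b_e$ of $R$ such that
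$I=\oplus_i\,\n^{\epsilon_i}b_i$. Here $\epsilon_i\in\{0,1\}$, and $\epsilon_i=1$ for exactly $\lambda(R/I)$ indices. For
$n\geq0$, let $W_n\subseteq R$ be the $k$-span of the elements $x^{\gamma}b_i$ with $|\gamma|<n+\epsilon_i$. Then
$R=W_n\oplus J^nI$, and the projections $\tau_n:R\rightarrow W_n$ satisfy $\tau_{n+1}(x_iw)=x_i\tau_n(w)$. The direct sum
$W=\oplus_{n\geq0}W_n$ is a free $P$-module, with basis the copies of $b_i$ in $W_n$ for $n\geq1-\epsilon_i$. The maps
$\tau_n$ identify $S_n$ with $W_n\cap I^{n+1}$, and hence $S$ with a graded submodule of $W$.

The $P$-module $S$ is finitely generated because $I^{n+1}=JI^n$ for $n\gg0$. Moreover,
$$
\dim_kS_n=\dim_kW_n-\lambda(R/I^{n+1})
=e\binom{n+d-1}{d}+\lambda(R/I)\binom{n+d-1}{d-1}-\lambda(R/I^{n+1}).
$$
For $n\gg0$ this is $\rho\binom{n+d-1}{d-1}$ plus a polynomial of degree less than $d-1$, so $S$ has rank $\rho$. Since $S$
is torsion-free, its projection to $\rho$ suitable coordinates of $W$ is injective. Finally, $P(-n)$ embeds in $P$ for
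every $n\geq0$.

(b) View $S$ inside $W$, and define $B:S_n\rightarrow S_{n+1}$ by $B(w)=\tau_{n+1}(aw)$. This is a $P$-linear endomorphism
of $S$ of degree one, and $B(w)\equiv aw$ modulo $J^{n+1}I$. Let $T^{\rho}+c_1T^{\rho-1}+\cdots+c_{\rho}$ be its
characteristic polynomial over the fraction field of $P$. Each $c_i$ is homogeneous of degree $i$ and integral over $P$, so
$c_i\in P_i$. As $S$ is torsion-free, the Cayley-Hamilton theorem gives $B^{\rho}(S_1)\subseteq P_1S_{\rho}\subseteq
JI^{\rho+1}$. For $w\in S_1$ one has $B^{\rho}(w)\equiv a^{\rho}w$ modulo $JI^{\rho+1}$. Since $I^2=S_1+JI$, the assertion
follows.
\QED
\bigskip

Part (b) says that $y^{\rho}A_2=0$ for all $y\in A_1$. In small characteristic this property alone puts no limit on the
top degree of a standard graded algebra.

\begin{Example}
Let $k$ have characteristic $p>0$. In $k[y_1,\ldots,y_m]/(y_1^p,\ldots,y_m^p)$ the $p$-th power of every linear form is
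zero, while the top degree is $m(p-1)$.
\end{Example}

\section{Relations of the Sally module}

In this section we prepare the tools for both main theorems. The first one converts relations of $S$ into relations of
$A$. The device of moving a general linear section is classical in the study of hyperplane sections and generic initial
ideals; see for instance \cite{HU}, \cite{G} and, for reduction numbers, \cite{HT}. The following version is valid in every
characteristic.

\begin{Lemma}\label{subst}$[$Substitution Lemma$]$
Adopt Setting \ref{set}. Let $j\geq2$ and $\delta\geq0$, and let $u_{\gamma}\in S_{j-1}$ be elements, indexed by the
$\gamma\in\mathbb N^d$ with $|\gamma|=\delta$, such that
$$
\sum_{|\gamma|=\delta}X^{\gamma}u_{\gamma}=0\quad\mbox{ in } S.
$$
Then $z^{\gamma}\,\pi(u_{\gamma})=0$ in $A$ for each $\gamma$ and all $z_1,\ldots,z_d\in A_1$.
\end{Lemma}

\demo
Represent $u_{\gamma}$ by $a_{\gamma}\in I^j$. Since $j\geq2$, we have
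$\sum x^{\gamma}a_{\gamma}\in J^{\delta+j-1}I\subseteq J^{\delta}\cdot JI^{j-1}$. Thus
$\sum x^{\gamma}(a_{\gamma}-a'_{\gamma})=0$ for suitable $a'_{\gamma}\in JI^{j-1}$. Let $f_{\gamma}\in F_j$ be the image
of $a_{\gamma}-a'_{\gamma}$, and let $v_i\in F_1$ be the image of $x_i$. Then $f_{\gamma}$ maps to $\pi(u_{\gamma})$ in
$A$, and
\begin{equation}\label{relF}
\sum v^{\gamma}f_{\gamma}=0\quad\mbox{ in } F.
\end{equation}

Lift $z_1,\ldots,z_d$ to $F_1$, keeping their names. Set $n=j+\delta$ and $w=\sum z^{\gamma}f_{\gamma}\in F_n$. For
$t\in k$ consider the subspace
$$
L_t=(v_1-tz_1)F_{n-1}+\cdots+(v_d-tz_d)F_{n-1}\subseteq F_n.
$$
Reducing (\ref{relF}) modulo the elements $v_i-tz_i$, we obtain $t^{\delta}w\in L_t$. Hence $w\in L_t$ for all $t\neq0$.
The dimension of $L_t+kw$ is the rank of a matrix whose entries are polynomials in $t$. As $k$ is infinite, there exists
$t\neq0$ with
$$
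\dim_k(L_0+kw)\leq\dim_k(L_t+kw)=\dim_kL_t\leq\dim_kL_0,
$$
where the last inequality holds because $v$ is general. Therefore $w\in L_0$, which means that
$\sum z^{\gamma}\pi(u_{\gamma})=0$ in $A$.

Applying this to $c_1z_1,\ldots,c_dz_d$ gives $\sum c^{\gamma}z^{\gamma}\pi(u_{\gamma})=0$ for all $c\in k^d$. Since $k$ is
infinite, every coefficient of this polynomial in $c$ vanishes.
\QED
\bigskip

By Proposition \ref{kum} (a), the elements of $S_1$ can be regarded as vectors of $\rho$ linear forms. The next lemma
produces relations with small exponents among such vectors.

\begin{Lemma}\label{balanced}
Let $P$ be a standard graded polynomial ring in $d$ variables over an infinite field $k$, and let $1\leq q\leq\rho$ be
integers. Let $U\subseteq P_1^{\,\rho}$ be a $k$-subspace with
$$
\dim_kU>\rho^2/q.
$$
Then, after a linear change of the variables $X_1,\ldots,X_d$, there exist an integer $1\leq\delta\leq\rho$ and a relation
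$\sum_{|\gamma|=\delta}X^{\gamma}u_{\gamma}=0$ in $P^{\rho}$, with all $u_{\gamma}\in U$, such that $u_{\sigma}\neq0$ for
$$
\sigma=(q,\ldots,q,\sigma_t,0,\ldots,0),\qquad t=\lceil\delta/q\rceil,\qquad\sigma_t=\delta-q(t-1).
$$
\end{Lemma}

\demo
Evaluation turns each $u\in U$ into a linear map $k^d\rightarrow k^{\rho}$. For a subspace $V\subseteq U$, let $\rk V$ be
the rank of the $P$-module generated by $V$, and for $\xi\in k^d$ set $V(\xi)=\{u(\xi)\,|\,u\in V\}$. Since $k$ is
infinite, $\rk V$ is the maximum of $\dim_kV(\xi)$ over all $\xi\in k^d$.

We define subspaces $U=U_0\supseteq U_1\supseteq\cdots$ recursively. Given $U_b$, set $c_b=\rk U_b$, choose
$\xi_{b+1}\in k^d$ with $\dim_kU_b(\xi_{b+1})=c_b$, and let
$$
U_{b+1}=\{u\in U_b\,|\,u(\xi_{b+1})=0\}.
$$
Then $\dim_kU_{b+1}=\dim_kU_b-c_b\geq\dim_kU_b-\rho$. The elements of $U_b$ vanish on the span of $\xi_1,\ldots,\xi_b$, so
$\xi_{b+1}$ lies outside this span whenever $c_b>0$.

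Choose $h\geq0$ at which the function $b\mapsto c_b+qb$ attains its minimum, and set $\delta=c_h$. Comparing $h$ with $0$
and with $h+b$, we obtain
\begin{equation}\label{min}
\delta+qh\leq\rho\qquad\mbox{and}\qquad c_{h+b}\geq\delta-qb\quad\mbox{for all } b\geq0.
\end{equation}
Since $q\leq\rho$, the first inequality yields
$$
h\rho+\delta\leq h\rho+\frac{\rho}{q}(\rho-qh)=\frac{\rho^2}{q}<\dim_kU.
$$
Therefore $\dim_kU_h>\delta$. In particular $U_h\neq0$, and so $\delta\geq1$.

Let $t=\lceil\delta/q\rceil$, let $\sigma_b=q$ for $b<t$, and let $\sigma_t=\delta-q(t-1)$. For $1\leq b\leq t$, the second
inequality in (\ref{min}) gives
\begin{equation}\label{hall}
\dim_kU_{h+b-1}(\xi_{h+b})=c_{h+b-1}\geq\sigma_b+\cdots+\sigma_t>0.
\end{equation}
Thus $\xi_{h+1},\ldots,\xi_{h+t}$ are linearly independent. We change variables so that they become the first $t$ standard
basis vectors of $k^d$. An element $u\in U_{h+b-1}$ then has the form
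$$
u=X_b\,u(\xi_{h+b})+(\mbox{terms involving only } X_{b+1},\ldots,X_d).
$$

For $b=t,t-1,\ldots,1$, in this order, we use (\ref{hall}) to pick $\sigma_b$ vectors in $U_{h+b-1}(\xi_{h+b})$ which are
linearly independent together with the $\sigma_{b+1}+\cdots+\sigma_t$ vectors already picked. In this way we obtain
linearly independent vectors $w_1,\ldots,w_{\delta}\in k^{\rho}$ and elements $g_1,\ldots,g_{\delta}\in U_h$ with
$$
g_i=X_{b(i)}\,w_i+(\mbox{terms involving only } X_{b(i)+1},\ldots,X_d),\qquad
X_{b(1)}\cdots X_{b(\delta)}=X^{\sigma}.
$$
Let $\varphi:k^{\rho}\rightarrow k^{\delta}$ be a linear map taking $w_1,\ldots,w_{\delta}$ to the standard basis. Extend
it $P$-linearly and set
$$
\Delta=\det(\varphi(g_1),\ldots,\varphi(g_{\delta}))\in P_{\delta}.
$$
When $\Delta$ is expanded by multilinearity in the columns, the $i$-th column contributes a variable of index at least
$b(i)$. Comparing the sums of the indices, we see that $X^{\sigma}$ arises only if this variable is $X_{b(i)}$ for every
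$i$. Hence the coefficient of $X^{\sigma}$ in $\Delta$ equals $1$.

Since $\dim_kU_h>\delta$, there exists $g_0\in U_h$ outside the $k$-span of $g_1,\ldots,g_{\delta}$. On the other hand,
$\Delta\neq0$ and $\rk U_h=\delta$, so $g_0$ is a linear combination of $g_1,\ldots,g_{\delta}$ over the fraction field of
$P$. Applying $\varphi$ and Cramer's rule, we find $\Delta_1,\ldots,\Delta_{\delta}\in P_{\delta}$ with
$$
\Delta g_0-\Delta_1g_1-\cdots-\Delta_{\delta}g_{\delta}=0\quad\mbox{ in } P^{\rho}.
$$
Write $\Delta\otimes g_0-\sum_i\Delta_i\otimes g_i=\sum_{\gamma}X^{\gamma}\otimes u_{\gamma}$ in $P_{\delta}\otimes_kU$.
Then $\sum X^{\gamma}u_{\gamma}=0$. Moreover, $u_{\sigma}$ is $g_0$ minus a $k$-linear combination of
$g_1,\ldots,g_{\delta}$, so $u_{\sigma}\neq0$.
\QED
\bigskip

Relations exist as soon as $\dim_kU>\rho$, but this weaker assumption does not give small exponents.

\begin{Example}
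Let $d=2$, let $e_1,\ldots,e_{\rho}$ be the standard basis of $P^{\rho}$, and set $e_0=e_{\rho+1}=0$. The relations among
the $\rho+1$ vectors $g_i=X_1e_i-X_2e_{i+1}$, $0\leq i\leq\rho$, are the multiples of $\sum_iX_1^{\rho-i}X_2^ig_i=0$. In
any coordinates, every monomial occurring in one of them has an exponent at least $\rho/2$.
\end{Example}

The relations of $A$ obtained from these two lemmas will be tested against a single monomial of top degree.

\begin{Lemma}\label{monomial}
Adopt Setting \ref{set} and assume $r(I)\geq\rho+2$. Then there exist $y_1,\ldots,y_m\in I$ and integers
$\alpha_1\geq\cdots\geq\alpha_m\geq1$ with $|\alpha|=r(I)$ such that
\begin{itemize}
\item[(a)] the images of the monomials $y^{\beta}$ in $A_{|\beta|}$, where $\beta\leq\alpha$, are linearly independent over
$k$;
\item[(b)] $\alpha_1\leq\rho-1$. In particular, $\rho\geq2$ and $m\geq2$.
\end{itemize}
\end{Lemma}

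\demo
Lift a basis of $A_1$ to elements $y_i\in I$. Among the monomials $y^{\alpha}$ of degree $r(I)$ whose image in $A_{r(I)}$
is not zero, choose the one with the lexicographically smallest exponent. Suppose that $\sum c_{\beta}y^{\beta}=0$ is a
non-trivial homogeneous relation in $A$ with all $\beta\leq\alpha$. Let $\beta_0$ be the lexicographically largest exponent
with $c_{\beta_0}\neq0$, and multiply the relation by $y^{\alpha-\beta_0}$. All terms but one vanish by the choice of
$\alpha$, and we get the contradiction $c_{\beta_0}y^{\alpha}=0$. Discarding the $y_i$ with $\alpha_i=0$ and renumbering
the others, we obtain (a).

If $\alpha_1\geq\rho$, then $y^{\alpha}\in y_1^{\rho}I^2I^{r(I)-\rho-2}\subseteq JI^{r(I)-1}$ by
Proposition \ref{kum} (b). This contradicts (a), and (b) follows.
\QED

\section{A bound on $r(I)$ independent of the dimension}

In this section we prove our first main theorem. If the monomial of Lemma \ref{monomial} involves few elements $y_i$, its
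degree is limited by part (b) of that lemma. If it involves many, then it has many quadratic divisors, and
Lemma \ref{balanced} applies. The following proposition deals with the second case.

\begin{Proposition}\label{spread}
Let $y_1,\ldots,y_m$ and $\alpha$ be as in Lemma \ref{monomial}. Let $l$ and $q$ be integers with $2\leq l\leq m$,
$1\leq q\leq\rho$ and $\binom{l}{2}>\rho^2/q$. Then
$$
r(I)\leq\rho-1+l+m(q-1).
$$
\end{Proposition}

\demo
Let $U\subseteq S_1$ be the $k$-span of the classes of $y_iy_j$ for $1\leq i<j\leq l$. By Lemma \ref{monomial} (a), the
map $\pi$ is injective on $U$ and $\dim_kU=\binom{l}{2}$. By Proposition \ref{kum} (a), we may apply
Lemma \ref{balanced} to $U$. Let $\delta$, $t$, $\sigma$ and $u_{\sigma}\neq0$ be as in that lemma. The Substitution Lemma
gives
\begin{equation}\label{kill}
z_1^{\sigma_1}\cdots z_t^{\sigma_t}\,\pi(u_{\sigma})=0\qquad\mbox{for all } z_1,\ldots,z_t\in A_1.
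\end{equation}

Set $\alpha'_i=\alpha_i-1$ for $i\leq l$, and $\alpha'_i=\alpha_i$ for $i>l$. We claim that
$$
\sum_{i=1}^m\lfloor\alpha'_i/q\rfloor\leq t-1.
$$
If not, we can choose $z_1,\ldots,z_t$ among the images of $y_1,\ldots,y_m$, using each $y_i$ at most
$\lfloor\alpha'_i/q\rfloor$ times. Since every $\sigma_b$ is at most $q$, the product
$z_1^{\sigma_1}\cdots z_t^{\sigma_t}$ is then the image of a monomial $y^{\beta}$ with $\beta\leq\alpha'$. The monomials
$y^{\beta}y_iy_j$ with $1\leq i<j\leq l$ are distinct divisors of $y^{\alpha}$, and (\ref{kill}) is a non-trivial linear
relation among their images. This contradicts Lemma \ref{monomial} (a) and proves the claim.

As $q(t-1)\leq\delta-1\leq\rho-1$, we conclude that
$$
r(I)-l=\sum_{i=1}^m\alpha'_i\leq q\sum_{i=1}^m\lfloor\alpha'_i/q\rfloor+m(q-1)\leq\rho-1+m(q-1).
$$
\QED
\bigskip

It remains to choose $l$ and $q$.

\begin{Theorem}\label{main1}
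Let $(R,\m)$ be a Cohen-Macaulay local ring of positive dimension which contains a field and has infinite residue field.
Let $I$ be an $\m$-primary ideal and $\rho=e_1(I)-e_0(I)+\lambda(R/I)$. Then
$$
r(I)\leq(\rho+1)\bigl(1+\sqrt{2\rho}\,\bigr).
$$
\end{Theorem}

\demo
We may adopt Setting \ref{set} and assume $r(I)\geq\rho+2$. Let $m$ and $\alpha$ be as in Lemma \ref{monomial}. We
distinguish three cases.

If $m-1\leq\sqrt{2\rho}$, then Lemma \ref{monomial} (b) gives
$r(I)\leq m(\rho-1)\leq(1+\sqrt{2\rho}\,)(\rho-1)$.

If $m-1\geq\rho\sqrt2$, we take $q=1$ and $l=\lceil\rho\sqrt2\,\rceil+1$. Then $l\leq m$ and $\binom{l}{2}>\rho^2$, so
Proposition \ref{spread} yields
$$
r(I)\leq\rho-1+l\leq\rho+1+\rho\sqrt2\leq(\rho+1)\bigl(1+\sqrt{2\rho}\,\bigr).
$$

Finally, assume $\sqrt{2\rho}<m-1<\rho\sqrt2$. We take $l=m$ and $q=\lfloor\rho^2/\binom{m}{2}\rfloor+1$, so that
$\binom{l}{2}>\rho^2/q$. Since $\binom{m}{2}>\rho$, we have $q\leq\rho$. Moreover $m(q-1)\leq2\rho^2/(m-1)$, and
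Proposition \ref{spread} gives
$$
r(I)\leq\rho+(m-1)+\frac{2\rho^2}{m-1}.
$$
The function $s\mapsto s+2\rho^2/s$ is decreasing for $0<s\leq\rho\sqrt2$. Replacing $m-1$ by $\sqrt{2\rho}$, we obtain
$r(I)\leq\rho+(\rho+1)\sqrt{2\rho}$.
\QED
\bigskip

For the maximal ideal one has $\rho=e_1(\m)-e_0(\m)+1$, and the theorem takes the following form.

\begin{Corollary}
Let $(R,\m)$ be as in Theorem \ref{main1} and write $e_i=e_i(\m)$. Then the tangent cone ${\rm gr}_{\m}(R)$ is generated,
as a module over a general linear Noether normalization, in degrees at most
$$
(e_1-e_0+2)\bigl(1+\sqrt{2(e_1-e_0+1)}\,\bigr).
$$
\end{Corollary}

\demo
For $I=\m$ the ring $F$ is ${\rm gr}_{\m}(R)$, and the degrees in question are those in which $A$ is not zero.
\QED

\section{The case of small dimension}

In this section we obtain better bounds when $d$ is not much larger than $\rho$. Here the relations of $S$ are found by a
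dimension count, in the spirit of the theorem of Eakin and Sathaye. This allows us to use divisors of $y^{\alpha}$ of any
degree.

\begin{Proposition}\label{count}
Let $y_1,\ldots,y_m$ and $\alpha$ be as in Lemma \ref{monomial}. Set $a=\alpha_1$ and $\omega=(a+d)/(a+1)$. For $j\geq2$,
let $N_j$ be the number of $\beta\leq\alpha$ with $\beta_1=0$ and $|\beta|=j$. Then
$$
N_j\leq\rho\,\omega^{j-1}.
$$
\end{Proposition}

\demo
Let $U\subseteq S_{j-1}$ be the $k$-span of the classes of these $N_j$ monomials $y^{\beta}$. By
Lemma \ref{monomial} (a), we have $\dim_kU=N_j$, and the map $u\mapsto y_1^a\,\pi(u)$ from $U$ to $A_{a+j}$ is injective.
Suppose that $\sum_{|\gamma|=a}X^{\gamma}u_{\gamma}=0$ with $u_{\gamma}\in U$. The Substitution Lemma, with all $z_i$ equal
to the image of $y_1$, gives $y_1^a\,\pi(u_{\gamma})=0$, and hence $u_{\gamma}=0$, for every $\gamma$. Thus the
multiplication map $P_a\otimes_kU\rightarrow S_{a+j-1}$ is injective. By Proposition \ref{kum} (a),
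$$
N_j\leq\rho\,\frac{\dim_kP_{a+j-1}}{\dim_kP_a}=\rho\prod_{i=1}^{j-1}\frac{a+d-1+i}{a+i}\leq\rho\,\omega^{j-1}.
$$
\QED
\bigskip

Our second main theorem follows by taking $j$ close to $\log_2\rho$.

\begin{Theorem}\label{main2}
Let $R$, $I$ and $\rho$ be as in Theorem \ref{main1}, let $d=\dim R$, and assume $\rho\geq1$. Then
$$
r(I)\leq\rho+1+2(\rho+d)\log_2(2\rho).
$$
\end{Theorem}

\demo
We may adopt Setting \ref{set} and assume $r(I)\geq\rho+2$, so that $\rho\geq2$. We use the notation of
Proposition \ref{count} with $j=\max\{2,\lceil\log_2\rho\rceil\}$. Notice that $\rho\leq2^j$ and $j\leq\log_2(2\rho)$.

If $m-1\geq j$, then counting only the squarefree divisors gives
$$
\Bigl(\frac{m-1}{j}\Bigr)^j\leq\binom{m-1}{j}\leq N_j\leq\rho\,\omega^{j-1}\leq(2\omega)^j.
$$
Hence $m-1\leq2j\omega$. This inequality also holds if $m-1<j$, because $\omega\geq1$. Since $r(I)\leq ma$ and
$a\omega\leq a+d$, we obtain
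\begin{equation}\label{log}
r(I)\leq a+2(a+d)\log_2(2\rho).
\end{equation}
By Lemma \ref{monomial} (b) we have $a\leq\rho-1$, which completes the proof.
\QED
\bigskip

The logarithm can be removed when $d$ is bounded by a power of $\rho$ with exponent less than one.

\begin{Corollary}\label{linear}
For every $0<\varepsilon<1$ there exists a number $\rho_0$, depending only on $\varepsilon$, with the following property.
If $R$, $I$, $\rho$ and $d$ are as in Theorem \ref{main2}, with $\rho\geq\rho_0$ and $d\leq\rho^{1-\varepsilon}$, then
$$
r(I)\leq\Bigl(3+\frac{1}{\varepsilon}\Bigr)\rho.
$$
\end{Corollary}

\demo
Set $\kappa=\lfloor1/\varepsilon\rfloor+1$ and fix $\theta$ with $1/\kappa<\theta<\varepsilon$. In what follows, $\rho$ is
large in terms of $\varepsilon$. As before, we may assume $r(I)\geq\rho+2$ and use the notation of
Proposition \ref{count}, now with $j=\lceil\rho^{\theta}\rceil\geq2$.

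If $a<jd$, then the right-hand side of (\ref{log}) is at most a constant multiple of
$\rho^{1+\theta-\varepsilon}\log_2(2\rho)$. This is less than $\rho$, a contradiction. Hence $a\geq jd$, so that
$\omega\leq1+1/j$, and Proposition \ref{count} gives $N_j<3\rho$.

Run through the indices $2,\ldots,m$ and collect them into consecutive groups, closing a group as soon as the sum of its
exponents $\alpha_i$ is at least $j$. This sum is less than $a+j$ for each closed group, and less than $j$ for the indices
left over at the end. Suppose there are $\kappa+1$ closed groups. For every decomposition $j=j_0+\cdots+j_{\kappa}$ into
non-negative integers, $y^{\alpha}$ then has a divisor of degree $j$ which has degree $j_s$ in the $s$-th of these groups.
Since $\theta\kappa>1$, it follows that
$$
N_j\geq\binom{j+\kappa}{\kappa}\geq\frac{\rho^{\theta\kappa}}{\kappa!}\geq3\rho,
$$
which is impossible. Thus there are at most $\kappa$ closed groups, and
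$$
r(I)\leq a+\kappa(a+j)+j\leq(\kappa+1)(\rho+j)\leq(\kappa+2)\rho\leq\Bigl(3+\frac{1}{\varepsilon}\Bigr)\rho.
$$
\QED
\bigskip

We end by indicating where the exponent $3/2$ in Theorem \ref{main1} comes from. Our arguments do not exclude, for $d$ much
larger than $\rho$, a monomial $y^{\alpha}$ in about $\sqrt{\rho}$ elements with all exponents close to $\rho$. Such a
monomial has too few quadratic divisors for Lemma \ref{balanced} to apply. A version of that lemma for vectors of forms of
higher degree would be the natural next step towards a bound that is linear in $\rho$ in every dimension.

\end{document}
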